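\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ah}{\mathfrak a}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\el}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\es}{\mathfrak s}
\newcommand{\ut}{\mathfrak u}
\newcommand{\vt}{\mathfrak v}
\newcommand{\fe}{\mathfrak E}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\co}{\mathcal O}
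\newcommand{\bbk}{\Bbbk}
\newcommand{\esi}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Involutions of maximal rank, commuting varieties, and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be the grading of a simple Lie algebra defined by an involution of
maximal rank. The variety $\fe$ of commuting pairs in $\g_1\times\g_1$ is known to be a normal
complete intersection. We show that its singularities need not be rational, and we decide whether
they are rational for all simple Lie algebras but three. They are rational for $G_2$, $F_4$, $E_6$
and are not rational for $E_7$, $E_8$. The variety of pairs of commuting symmetric
$n\times n$ matrices has rational singularities for $n\le 14$, does not for $n\ge 17$, and is not
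log canonical for $n\ge 18$. Both the positive and the negative results come from comparing
weights at fixed points of one-parameter subgroups in a completion of the variety of Cartan
subspaces.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $\g$ be a semisimple
Lie algebra and $\sigma$ an involution of $\g$ with eigenspaces $\g_0$ and $\g_1$. The associated
{\it commuting variety\/} is
\[
   \fe=\{(x,y)\in\g_1\times\g_1\mid [x,y]=0\}.
\]
It behaves best if $\sigma$ has {\it maximal rank}, which means that some Cartan subalgebra of $\g$
lies in $\g_1$. Such an involution exists and is unique up to conjugacy, so that $\fe$ then depends
only on $\g$. For $\g=\fsl_n$, it is the variety of commuting pairs of traceless symmetric matrices,
which goes back to Brennan, Pinto, and Vasconcelos \cite{BPV}. Panyushev proved in 1994 that, for
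every involution of maximal rank, $\fe$ is an irreducible normal complete intersection
\cite{P94}. This leaves the following question:
\begin{center}
{\it Does $\fe$ have rational singularities?}
\end{center}

Two lines of work come close to it.

\underline{First}, $\fe$ is the zero fibre of the moment map for the $G_0$-module $\g_1$.
Rationality of singularities of such fibres was established for sums of copies of the adjoint
module by Aizenbud and Avni \cite{AA} and Budur \cite{Bu}. The problem for arbitrary modules was
taken up by Herbig, Schwarz, and Seaton \cite{HSS}. For an orthogonal module, their criterion
requires that the group be a torus or have dimension less than half that of the module. Since
$\dim\g_1=\dim\g_0+\rk\g$, the only simple Lie algebra it reaches is $\fsl_2$.

\underline{Second}, there is the usual commuting scheme in $\g\times\g$. Sempliner and Yang
recently proved that it is normal and Cohen--Macaulay \cite{SY}, while Sethuraman and \v Sivic
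showed that its jet schemes are reducible for large matrices \cite{SS}. That scheme is not a
complete intersection, and these results do not decide the question for $\fe$.

In this article, we answer the question in the negative and locate the boundary between the two
kinds of behaviour.

\begin{main}
Let $\g$ be simple and $\sigma$ of maximal rank.
\begin{itemize}
\item[\sf (i)] $\fe$ has rational singularities if $\g$ is of type
\[
 A_r\ (r\le 13),\quad B_r\ (r\le 7),\quad C_r\ (r\le 7),\quad D_r\ (r\le 8),\quad G_2,\quad F_4,\quad E_6 .
\]
\item[\sf (ii)] $\fe$ does not have rational singularities if $\g$ is of type
\[
 A_r\ (r\ge 16),\quad B_r\ (r\ge 8),\quad C_r\ (r\ge 8),\quad D_r\ (r\ge 10),\quad E_7,\quad E_8 .
\]
\item[\sf (iii)] $\fe$ is not log canonical for $A_r$ $(r\ge 17)$, $B_r$ and $C_r$ $(r\ge 9)$,
$D_r$ $(r\ge 11)$, and $E_8$.
\end{itemize}
\end{main}

The answer is thus complete for the exceptional algebras and for the series $B$ and $C$. Three
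algebras are left undecided, namely $\fsl_{15}$, $\fsl_{16}$, and $\fso_{18}$. By a theorem of
Musta\c t\u a \cite{Mu}, a local complete intersection variety has rational singularities if and
only if all its jet schemes are irreducible. Hence all jet schemes of $\fe$ are irreducible in
case (i), and some are reducible in case (ii).

The proof consists of the following steps. Put $r=\rk\g$.

(1) \ A vector bundle over a completion $X$ of the variety of Cartan subspaces resolves $\fe$. Its
discrepancies are expressed through the orders of vanishing of two invariant sections on $X$
(Proposition~\ref{prop:discr}).

(2) \ Comparing the weights of the two corresponding line bundles at a fixed point of a
one-parameter subgroup of $G_0$ gives a sufficient condition for non-rationality
(Theorem~\ref{thm:neg}). This yields (ii) and (iii).

(3) \ The same comparison, made inside an extremal boundary divisor, works in the opposite
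direction. If rationality fails for $\g$ but not for its proper Levi subalgebras, then there is an
$\fsl_2$-triple $\{e,h,f\}$ with $e\in\g_1$ such that
\[
    \tr(\ad h\vert_{\g_0^e})\ge 4r .
\]
Theorem~\ref{thm:crit} gives a sharper inequality, with explicit correction terms.

(4) \ The sharper inequality has no solution for the algebras in (i). This is checked case by case,
in Section~\ref{sect:exc} for the exceptional algebras and in Appendix~\ref{app} for the classical
ones.

Several tools are borrowed. The closure of the set of Cartan subspaces is the {\it variety of
reductions\/} of Iliev--Manivel \cite{IM} and Le Barbier Gr\"unewald \cite{LB}. Tautological bundles
over such varieties are used to desingularise commuting varieties in \cite{CZ}. Induction over
centralisers of semisimple elements, ending in an inequality for graded centralisers of nilpotent
elements, is the scheme by which equidimensionality of certain brackets is proved in
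\cite[Sect.\,4]{P13}. Traces of $\ad h$ on centralisers occur in Sekiguchi's work on invariant
hyperfunctions \cite{Se}.

{\bf --} \ Throughout, $G$ is the adjoint group of $\g$, and $G_0$ is its connected subgroup with Lie
algebra $\g_0$. The Killing form is $\langle\ ,\ \rangle$, and $\g^x$ is the centraliser of $x$.

{\bf --} \ For a $\bbk^*$-module $M$, we write $M(j)$ for the weight spaces, and we put
$M({\ge}j)=\bigoplus_{i\ge j}M(i)$ and $|M|=\sum_j j\dim M(j)$.

\section{Preliminaries on involutions of maximal rank}
\noindent
From now on, $\g$ is semisimple of rank $r$ and $\sigma$ has maximal rank. The {\it Cartan
subspaces\/} are then the Cartan subalgebras of $\g$ contained in $\g_1$. We need the following
results of Kostant and Rallis \cite{KR}:
\begin{itemize}
\item[\sf --] the Cartan subspaces form one $G_0$-orbit (in our case, with finite stabilisers);
\item[\sf --] for $x\in\g_1$, the semisimple part of $x$ lies in $\overline{G_0{\cdot}x}$;
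\item[\sf --] $\g_1$ contains finitely many nilpotent $G_0$-orbits;
\item[\sf --] each nonzero nilpotent $e\in\g_1$ belongs to an $\fsl_2$-triple $\{e,h,f\}$ with
$h\in\g_0$ and $f\in\g_1$. Such a triple is called {\it normal}.
\end{itemize}

\begin{thm}[{\cite[Theorem\,3.2, Cor.\,4.4]{P94}}] \label{thm:P}
The scheme-theoretic zero fibre of the bracket $\g_1\times\g_1\to\g_0$ is reduced, irreducible,
normal, and of codimension $\dim\g_0$. It equals $\overline{G_0{\cdot}(\ce\times\ce)}$, where $\ce$
is a Cartan subspace.
\end{thm}

By adjunction, the canonical sheaf of $\fe$ is freely generated by one form $\Omega$. This form is
$G_0$-invariant, because $G_0$ acts on $\g_0$ and $\g_1$ with determinant $1$. Since $\fe$ is normal
and Cohen--Macaulay, Kempf's criterion \cite[Sect.\,5.1]{KM} reads as follows. If
$\pi:Y\to\fe$ is a resolution, then $\fe$ has a rational singularity at a point if and only if
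$\pi^*\Omega$ is regular over a neighbourhood of that point. The remaining points form a closed
$G_0$-stable subset $\fe^{nr}$.

We write $\fe_\g$ when the algebra has to be specified. As $\sigma$ preserves each simple ideal,
$\fe_\g$ is the product of the commuting varieties of these ideals. Let $x\in\g_1$ be semisimple,
$\el=\g^x$, and $\es=[\el,\el]$. Then $\el$ contains a Cartan subspace. Hence the centre of $\el$
lies in $\g_1$ and $\sigma\vert_\es$ has maximal rank, cf.~\cite[Sect.\,1]{P13}.

\begin{lm} \label{lm:slice}
If\/ $\fe_\es$ has rational singularities, then $(x,0)\notin\fe^{nr}$.
\end{lm}
\begin{proof}
Let $\el_1^\circ$ be the set of $x'\in\el_1$ for which $\ad x'$ is invertible on $\el^\perp$. The
action map $G_0\times\el_1^\circ\to\g_1$ is smooth, and its image contains $x$. The pull-back of the
first projection $\fe\to\g_1$ along this map is
$G_0\times\{(x',y)\in\el_1^\circ\times\el_1\mid [x',y]=0\}$. This is an open subset of the product
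of $\fe_\es$ with a smooth variety. Rationality of singularities is local in the smooth topology.
\end{proof}

A normal triple $\{e,h,f\}$ determines a one-parameter subgroup of $G_0$, whose weight spaces
$\g(j)$ are the eigenspaces of $\ad h$. Put
\[
   \tau(e)=|\g_0^e|=\tr(\ad h\vert_{\g_0^e}).
\]
Let $2\rho$ be the sum of the positive roots of $\g_0$, and conjugate $h$ into the dominant chamber.
For $j\ge 0$, the map $\ad e:\g_0(j)\to\g_1(j+2)$ is onto. Therefore
\begin{equation} \label{eq:tau}
   \tau(e)=2\rho(h)-\sum_\beta \max\{\beta(h)-2,\,0\},
\end{equation}
where $\beta$ runs over the weights of $\g_1$, with multiplicities.

\begin{lm} \label{lm:pairing}
The pairing $(u,y)\mapsto\langle f,[u,y]\rangle$ between $\g_0^e(1)$ and $\g_1^e(1)$ is perfect.
\end{lm}
\begin{proof}
The form $\langle f,[\ ,\ ]\rangle$ is non-degenerate on $\g(1)$, and different isotypic components
for $\fsl_2$ are orthogonal. Hence it is non-degenerate on $\g^e(1)$, which is the part of $\g(1)$
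lying in the $2$-dimensional simple submodules. Since $f\in\g_1$, both $\g_0^e(1)$ and $\g_1^e(1)$
are isotropic.
\end{proof}

\section{Limits of Cartan subspaces and a resolution of $\fe$}
\noindent
Let $\cR$ be the closure of the set $X^\circ$ of Cartan subspaces in the Grassmannian of
$r$-planes in $\g_1$. Choose a $G_0$-equivariant projective resolution $X\to\cR$ that is an
isomorphism over $X^\circ$ and such that $D=X\setminus X^\circ$ is a divisor with simple normal
crossings \cite[Ch.\,3]{Ko}. The components $D_i$ of $D$ are $G_0$-stable. Let $\cA$ be the
tautological bundle on $X$. Its fibre $\ah_z$ over $z\in X$ is a commutative subspace of $\g_1$. Let
$\cT=T_X(-\log D)$ be the bundle of vector fields tangent to $D$.

There are two invariant sections on $X$, neither of which has a zero in $X^\circ$.

\textbullet \ The action gives a map $\g_0\to H^0(X,\cT)$. The exterior product of a basis of $\g_0$
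is a section $\Theta$ of $\det\cT$. Write $\sum d_iD_i$ for its divisor.

\textbullet \ The discriminant of the Killing form on $\cA$ is a section $q$ of $(\det\cA)^{-2}$.
Write $\sum q_iD_i$ for its divisor.

\begin{lm}
All $q_i$ are positive.
\end{lm}
\begin{proof}
Suppose that $q(z)\ne 0$. On the commutative space $\ah_z$, taking the semisimple part is a linear
map that preserves the Killing form. It is therefore injective, and its image is a Cartan subspace.
This subspace commutes with $\ah_z$, so it equals $\ah_z$. Thus $z\in X^\circ$.
\end{proof}

Let $Y$ be the total space of $\cA\oplus\cA$, let $Y_i\subset Y$ be the inverse image of $D_i$, and
define $\pi:Y\to\fe$ by $\pi(z;x,y)=(x,y)$.

\begin{prop} \label{prop:discr}
The morphism $\pi$ is a resolution of singularities, and the divisor of $\pi^*\Omega$ equals
$\sum_i(q_i-d_i-1)Y_i$. Consequently,
\begin{itemize}
\item[\sf (i)] $\fe^{nr}$ is the union of the sets $\pi(Y_i)$ with $d_i\ge q_i$;
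\item[\sf (ii)] if $d_i>q_i$ for some $i$, then $\fe$ is not log canonical.
\end{itemize}
\end{prop}
\begin{proof}
The morphism $\pi$ is proper, and it is onto by Theorem~\ref{thm:P}. Let $Y^\circ$ be the part of $Y$
over $X^\circ$. Let $Y'\subset Y^\circ$ consist of the points $(z;x,y)$ such that no root of $\ah_z$
vanishes on both $x$ and $y$. The complement of $Y'$ in $Y^\circ$ has codimension $2$.

On $Y'$ we have $\g^x\cap\g^y=\ah_z$, so $\pi$ is injective there. Moreover, $\fe$ is smooth along
$\pi(Y')$, because the image of the differential of the bracket at $(x,y)$ is the orthogonal
complement of $\g_0^x\cap\g_0^y=0$ in $\g_0$. By Zariski's main theorem, $\pi\vert_{Y'}$ is an open
embedding. Hence $\pi$ is birational, and $\pi^*\Omega$ has no zeros or poles in $Y^\circ$.

The line bundle $\omega_Y(\sum Y_i)$ is the pull-back of $(\det\cT)^{-1}\otimes(\det\cA)^{-2}$.
Thus $q/\Theta$ is an invariant rational form of top degree on $Y$, with divisor
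$\sum(q_i-d_i-1)Y_i$. The ratio of $\pi^*\Omega$ and $q/\Theta$ is an invariant invertible function
on $Y^\circ$. It is constant on the fibres, which are affine spaces, and $X^\circ$ is a single
orbit. So the ratio is constant.
\end{proof}

\begin{ex}
For $\g=\fsl_2$, we have $X=\mathbb P^1$, and $D$ consists of the two nilpotent lines in $\g_1$.
Here $d_i=0$ and $q_i=1$. The variety $\fe$ is the three-dimensional quadratic cone, and $\pi$ is a
small resolution of it.
\end{ex}

In general, we do not know $X$ explicitly, and we get at the numbers $d_i,q_i$ through weights. Let
$\lb:\bbk^*\to G_0$ be a one-parameter subgroup, $z\in X$, and $z_0=\lim_{t\to0}\lb(t)z$. Let $n_i$
be the weight of $\lb$ on the fibre of $\co_X(D_i)$ at $z_0$. Since $\Theta$ and $q$ are invariant,
\begin{equation} \label{eq:weights}
   |\cT_{z_0}|=\sum_i d_in_i,\qquad -2\,|\ah_{z_0}|=\sum_i q_in_i .
\end{equation}
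If $z\notin D_i$, then $n_i$ is the intersection multiplicity of $D_i$ with the curve
$t\mapsto\lb(t)z$ at $t=0$. In that case $n_i\ge0$, and $n_i>0$ exactly when $z_0\in D_i$.

\section{One-parameter subgroups and non-rational singularities}
\noindent
The next lemma provides a lower bound for the first sum in \eqref{eq:weights}. It will be used twice.

\begin{lm} \label{lm:BB}
Let $\bbk^*$ act on a smooth projective variety $Z$, not necessarily connected, preserving a simple
normal crossings divisor $B$. Put $\cT'=T_Z(-\log B)$. Let $\vt$ be a finite-dimensional
$\bbk^*$-module with an equivariant linear map $\vt\to H^0(Z,\cT')$. Then, for all $z$ in a dense open
subset of $Z$, the point $z_0=\lim_{t\to0}t{\cdot}z$ satisfies
\[
   |\cT'_{z_0}|\ge\sum_{j\ge1}\dim\bigl(\vt({\ge}j){\cdot}z\bigr).
\]
Here $\vt({\ge}j){\cdot}z\subset T_zZ$ is the space of values of the corresponding vector fields.
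\end{lm}
\begin{proof}
By Bia\l ynicki-Birula's theorem \cite{BB}, for $z$ in a dense open subset there are no negative
weights in $T_{z_0}Z$. The module $\cT'_{z_0}$ is an extension of a submodule of $T_{z_0}Z$ by a
trivial module, so it has no negative weights either. Hence
$|\cT'_{z_0}|=\sum_{j\ge1}\dim\cT'_{z_0}({\ge}j)$.

Pull $\cT'$ back along the map $\mathbb A^1\to Z$, $t\mapsto t{\cdot}z$. A graded projective
$\bbk[t]$-module is graded free, so the result is equivariantly isomorphic to
$\mathbb A^1\times\cT'_{z_0}$. A section of weight $j$ has the form $\sum_{i\ge0}t^iv_i$ with
$v_i\in\cT'_{z_0}(j+i)$. Evaluating at $t=1$, we get
$\dim(\vt({\ge}j){\cdot}z)\le\dim\cT'_{z_0}({\ge}j)$.
\end{proof}

\begin{thm} \label{thm:neg}
Let $\lb$ be a non-trivial dominant one-parameter subgroup of $G_0$, and let $m$ be its largest
weight in $\g_1$. If\/ $2\rho(\lb)\ge 2rm$, then $\fe$ does not have rational singularities. If the
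inequality is strict, then $\fe$ is not log canonical.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lm:BB} to $Z=X$, $\vt=\g_0$, and a general $z\in X^\circ$. The stabiliser of $z$ is
finite, so $|\cT_{z_0}|\ge 2\rho(\lb)$. As $\g_1$ is self-dual, its weights are at least $-m$, and
$|\ah_{z_0}|\ge -rm$. Now \eqref{eq:weights} gives
\[
   \sum_i(d_i-q_i)n_i\ge 2\rho(\lb)-2rm .
\]
All $n_i$ are non-negative. At least one is positive, since $\lb$ has no fixed points in $X^\circ$.
Hence $d_i\ge q_i$ for some $i$, and $d_i>q_i$ for some $i$ if the right-hand side is positive. It
remains to use Proposition~\ref{prop:discr}.
\end{proof}

\begin{proof}[Proof of parts {\sf (ii)} and {\sf (iii)} of the Main Theorem]
Take the following one-parameter subgroups, written in the usual coordinates for $\g_0$.
\[
\begin{array}{c|cccc|c}
\g & \g_0 & \g_1 & \lb & m & 2\rho(\lb)\\ \hline
A_r & \fso_{r+1} & S^2\bbk^{r+1}/\bbk & (1,\dots,1) & 2 & \lfloor r^2/4\rfloor\\
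B_r & \fso_{r+1}\oplus\fso_r & \bbk^{r+1}\otimes\bbk^r & (1,\dots,1;0,\dots,0) & 1 & \lfloor r^2/4\rfloor\\
C_r & \mathfrak{gl}_r & S^2\bbk^r\oplus(S^2\bbk^r)^* & (1^{\lceil r/2\rceil},(-1)^{\lfloor r/2\rfloor}) & 2 & 2\lfloor r^2/4\rfloor\\
D_r & \fso_r\oplus\fso_r & \bbk^r\otimes\bbk^r & (1,\dots,1;0,\dots,0) & 1 & \lfloor (r-1)^2/4\rfloor\\
E_7 & \fsl_8 & \wedge^4\bbk^8 & (1,0^6,-1) & 1 & 14\\
E_8 & \fso_{16} & \text{half-spin} & (2,0^7) & 1 & 28\\ \hline
\end{array}
\]
The inequality $2\rho(\lb)\ge 2rm$ holds for the algebras in (ii), and it is strict for those in (iii).
\end{proof}

\section{Rational singularities and centralisers of nilpotent elements}
\noindent
In this section, we extract from a non-rational singularity a configuration that can be ruled out
by linear algebra.

\begin{df}
A nonzero nilpotent element $e\in\g_1$ is {\it critical\/} if, for a normal triple $\{e,h,f\}$, there
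are graded subspaces $\be\subset\g_1^e({\ge}1)$ and $\m\subset\g_0^e({\ge}1)$ with the following
properties. Put $b_j=\dim\be(j)$ and $c_j=\dim\g_0^e(j)-\dim\m(j)$. Then
\begin{itemize}
\item[\sf (a)] $\be\in\cR$ and $e\in\be$; in particular, $\be$ is commutative of dimension $r$;
\item[\sf (b)] $[\m,\be]\subset\be$;
\item[\sf (c)] $c_1\ge b_1$;
\item[\sf (d)] $\displaystyle \tau(e)-4r\ \ge\ \sum_{j\ge3}(j-2)b_j+(c_1-b_1)+\sum_{j\ge2}jc_j$.
\end{itemize}
\end{df}

All terms on the right of (d) are non-negative, so a critical element has $\tau(e)\ge4r$. If
$\tau(e)=4r$, they all vanish, and (b) gives
\begin{equation} \label{eq:equality}
 \be=\be(1)\oplus\be(2),\qquad [\g_0^e({\ge}2),\be]=0,\qquad [\m(1),\be(2)]=0,\qquad c_1=b_1 .
\end{equation}

\begin{thm} \label{thm:crit}
Suppose that $\fe_{[\el,\el]}$ has rational singularities for every proper Levi subalgebra $\el$ of
$\g$, but $\fe_\g$ does not. Then $\g_1$ contains a critical element.
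\end{thm}
\begin{proof}
$1^o$. {\sl The choice of $e$.} Let $s=\max_i d_i/q_i$, and number the divisors so that
$d_1=sq_1$. By Proposition~\ref{prop:discr}, we have $s\ge1$, and $(x,0)\in\fe^{nr}$ whenever
$z\in D_1$ and $x\in\ah_z$. Then also $(x_s,0)\in\fe^{nr}$, where $x_s$ is the semisimple part of
$x$. By Lemma~\ref{lm:slice} and the hypothesis, $x_s=0$.

Let $\cA_1$ be the total space of $\cA\vert_{D_1}$. The image of the proper map $\cA_1\to\g_1$ is
irreducible and consists of nilpotent elements. It is therefore the closure of a nonzero nilpotent
orbit $O=G_0{\cdot}e$. Put
\[
   F=\{z\in D_1\mid e\in\ah_z\},\qquad B=F\cap\bigcup_{i\ne1}D_i .
\]
The inverse image of $O$ is open and dense in $\cA_1$, and it is a homogeneous bundle over $O$ with
fibre $F$. Hence $F$ is smooth and projective, and $B$ is a simple normal crossings divisor in it.
For the same reason, every dense $G_0$-stable constructible subset of $\cA_1$ meets $F$ in a dense
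subset.

Take a normal triple $\{e,h,f\}$ and the corresponding one-parameter subgroup $\lb$. Both $\lb$ and
$\g_0^e$ act on $F$, preserving $B$. For $z\in F$, the linear space $\ah_z$ contains $e$ and lies in
$\overline O$, so it is tangent to $O$ at $e$. It also commutes with $e$. Thus
\begin{equation} \label{eq:positive}
   \ah_z\subset\g_1^e\cap[\g,e]=\g_1^e({\ge}1).
\end{equation}

Fix a general $z\in F\setminus B$, and put $z_0=\lim_{t\to0}\lb(t)z$ and $\be=\ah_{z_0}$. The space
$\be$ is spanned by the lowest homogeneous components of the elements of $\ah_z$. Let $\tilde\m$ be
the stabiliser of $z$ in $\g_0^e({\ge}1)$, and let $\m$ be spanned by the lowest components of its
elements. Then (a) holds because $z_0\in F$, and (b) holds because $[\tilde\m,\ah_z]\subset\ah_z$.

$2^o$. {\sl Proof of {\rm (d)}.} In \eqref{eq:weights} we have $n_i\ge0$ for $i\ne1$. The sign of
$n_1$ does not matter, since $d_1=sq_1$. As $|\be|>0$ by \eqref{eq:positive}, we get
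\begin{equation} \label{eq:upper}
   |\cT_{z_0}|=\sum d_in_i\le s\sum q_in_i=-2s|\be|\le-2|\be| .
\end{equation}
Let $\bbk^*$ act on $\cA_1$ by $t{\cdot}(z,x)=(\lb(t)z,\,t^{-2}\lb(t)x)$. This action fixes
$(z_0,e)$ and agrees with $\lb$ on $F$. Let $\cT'=T_F(-\log B)$, and let $E$ be the fibre at
$(z_0,e)$ of the logarithmic tangent bundle of $\cA_1$ with respect to the inverse images of the
$D_i$, $i\ne1$. The projection to $O$ gives an exact sequence of $\bbk^*$-modules
\[
   0\to\cT'_{z_0}\to E\to\g_0/\g_0^e\to0 .
\]
The logarithmic tangent space of $D_1$ at $z_0$ is the quotient of $\cT_{z_0}$ by a line of weight
zero. Hence $|E|=|\cT_{z_0}|+|\be|-2r$. Furthermore, $|\g_0/\g_0^e|=-\tau(e)$. Together with
\eqref{eq:upper}, this yields
\[
   |\cT'_{z_0}|\le\tau(e)-2r-|\be| .
\]
On the other hand, $\dim(\g_0^e({\ge}j){\cdot}z)=\sum_{i\ge j}c_i$ for $j\ge1$. So
Lemma~\ref{lm:BB}, applied to $Z=F$ and $\vt=\g_0^e$, gives $|\cT'_{z_0}|\ge\sum_{j\ge1}jc_j$.
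Since $|\be|=2r-b_1+\sum_{j\ge3}(j-2)b_j$, inequality (d) follows.

$3^o$. {\sl A unipotent stabiliser.} For $z'\in D_1$, let $U_{z'}\subset G_0$ be the subgroup that
fixes $z'$ and acts trivially on the normal line to $D_1$ at $z'$. Let $\ut_{z'}$ be its Lie algebra.
We claim that $\ut_z$ consists of nilpotent elements. Indeed, let $S\subset U_z$ be a torus. The
fixed-point set $X^S$ is smooth, and its tangent space at $z$ maps onto the normal line. Since $z$
lies on no other $D_i$, the set $X^S$ meets $X^\circ$, where the stabilisers are finite. So $S$ is
trivial, and the claim follows.

Consider the points $(z',x)\in\cA_1$ for which $\dim[\ut_{z'},x]$ is maximal among the elements of
$\ah_{z'}$. They form a dense $G_0$-stable constructible subset. By $1^o$, we may assume that $(z,e)$
is one of them. If $\phi$ has maximal rank in a linear space of linear maps, then every map in that
space sends $\operatorname{Ker}\phi$ into $\operatorname{Im}\phi$. For the maps
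$\ut_z\to\ah_z$, $u\mapsto[u,x]$, with $x\in\ah_z$, this means that
\begin{equation} \label{eq:generic}
   [\ut_z\cap\g^e,\ \ah_z]\subset[\ut_z,e].
\end{equation}

$4^o$. {\sl Proof of {\rm (c)}.} Let $u\in\tilde\m$ and $y\in\ah_z$, with components $u_1$ and $y_1$ of
degree $1$. Being nilpotent, $u$ acts trivially on the normal line, so $u\in\ut_z$. By
\eqref{eq:generic}, we have $[u,y]=[u',e]$ with $u'\in\ut_z$. Now $[u,y]\in\g({\ge}2)$, and $\ad e$ is
injective in negative degrees. Hence $u'\in\g({\ge}0)$. Since $u'$ is nilpotent, so is its component
$u'_0\in\g(0)$, and $u'_0$ commutes with $h$. Therefore
\[
   \langle f,[u_1,y_1]\rangle=\langle f,[u,y]\rangle=\langle f,[u',e]\rangle
   =\langle h,u'_0\rangle=0 .
\]
Thus $\m(1)$ annihilates $\be(1)$ under the pairing of Lemma~\ref{lm:pairing}, and $c_1\ge b_1$.
\end{proof}

\section{Exceptional algebras and the end of the proof} \label{sect:exc}
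\noindent
For the exceptional algebras, the following estimate makes tables of nilpotent orbits unnecessary.

\begin{lm} \label{lm:cert}
Let $\beta_1,\dots,\beta_l$ be different weights of $\g_1$ such that $\gamma=\sum\beta_i-2\rho$ is a
sum, possibly empty, of positive roots of $\g_0$. Then $\tau(e)\le2l$ for all $e$. For $h$ dominant,
equality requires that $\gamma(h)=0$, that $\beta_i(h)\ge2$ for all $i$, and that $\beta(h)\le2$ for
all other weights $\beta$.
\end{lm}
\begin{proof}
By \eqref{eq:tau}, $\tau(e)\le2\rho(h)-\sum_i(\beta_i(h)-2)=2l-\gamma(h)$.
\end{proof}

\begin{prop} \label{prop:exc}
There are no critical elements for $G_2$, $E_6$, and $F_4$.
\end{prop}
\begin{proof}
\underline{$G_2$.} Here $\g_0=\fsl_2\oplus\fsl_2$, with positive roots $2\esi$ and $2\delta$, and
$\g_1=S^3\bbk^2\otimes\bbk^2$. The weights $3\esi+\delta$ and $\esi+\delta$ give $\gamma=2\esi$. Hence
$\tau(e)\le4<4r$.

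\underline{$E_6$.} Here $\g_0=\fsp_8$, $2\rho=8\esi_1+6\esi_2+4\esi_3+2\esi_4$, and $\g_1$ is the fourth
fundamental module. Its nonzero weights are $\pm\esi_1\pm\esi_2\pm\esi_3\pm\esi_4$ and
$\pm\esi_i\pm\esi_j$. The eleven weights
\begin{gather*}
 \esi_1+\esi_2+\esi_3\pm\esi_4,\quad \esi_1+\esi_2-\esi_3+\esi_4,\quad \esi_1-\esi_2+\esi_3+\esi_4,\\
 \esi_1+\esi_2,\quad\esi_1+\esi_3,\quad\esi_2+\esi_3,\quad\esi_1\pm\esi_4,\quad\esi_2\pm\esi_4
\end{gather*}
add up to $2\rho$. Hence $\tau(e)\le22<4r$.

\underline{$F_4$.} Here $\g_0=\fsp_6\oplus\fsl_2$ and $2\rho=6\esi_1+4\esi_2+2\esi_3+2\delta$. The
weights of $\g_1$ are $\pm\esi_1\pm\esi_2\pm\esi_3\pm\delta$ and $\pm\esi_i\pm\delta$. The eight weights
\[
 \esi_1+\esi_2\pm\esi_3\pm\delta,\quad \esi_1\pm\delta,\quad \esi_2+\delta,\quad
 \esi_1-\esi_2+\esi_3+\delta
\]
give $\gamma=\esi_1-\esi_3$. Hence $\tau(e)\le16=4r$. If $e$ is critical, then equality holds, so
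$\esi_1(h)=\esi_2(h)=\esi_3(h)$ and $(\esi_1-\delta)(h)\ge2\ge(\esi_3+\delta)(h)$. This forces
$\delta(h)=0$ and $\esi_i(h)=2$.

The semisimple part of $\g(0)$ is then $\fsl(U)\oplus\fsl(W)$, with $\dim U=3$ and $\dim W=2$. The
nonzero components of positive degree are
\[
   \g(2)=S^2U\otimes W\subset\g_1,\qquad \g(4)=S^2U^*\subset\g_0,\qquad \g(6)=W\subset\g_1 .
\]
The brackets $\g(2)\times\g(4)\to\g(6)$ and $\g(2)\times\g(2)\to\g(4)$ are nonzero, since $\ad e$ is
onto in these degrees. Equivariance determines each of them up to a scalar. The first is the
contraction. The second sends $(A\otimes w,A\otimes w')$ to $w\wedge w'$ times the adjugate of $A$.

As $[\g(0),e]=\g(2)$, the element $e$ lies in the open orbit in $\g(2)$. Its two components therefore
span a plane $P\subset S^2U$ that contains a non-degenerate $A$, and $\g_0^e(4)$ is the annihilator of
$P$. By \eqref{eq:equality}, we have $\be\subset P\otimes W$. Both spaces have dimension $4$, so they
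are equal. But $P\otimes W$ is not commutative, a contradiction.
\end{proof}

\begin{proof}[Proof of part {\sf (i)} of the Main Theorem]
If $\g$ is listed in (i), then so are the simple ideals of its Levi subalgebras. By induction on the
rank and Theorem~\ref{thm:crit}, it is enough to know that no algebra in the list has a critical
element. This is the content of Propositions~\ref{prop:exc} and \ref{prop:class}.
\end{proof}

\begin{rmk}
In the three undecided cases, $\tau(e)$ can exceed $4r$ by more than the correction terms used in
the Appendix. This happens for the Jordan types $(3^5)$ in $\fsl_{15}$, $(3^5,1)$ in $\fsl_{16}$, and
$(3^6)$ in $\fso_{18}$, where $\tau(e)-4r$ equals $4$, $10$, and $6$. Excluding such elements would
require a closer study of the pairs $(\be,\m)$, which we have not carried out.
\end{rmk}

\begin{conj}
For $\fsl_{15}$, $\fsl_{16}$, and $\fso_{18}$, the variety $\fe$ has rational singularities.
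\end{conj}

\appendix
\section{Critical elements in the classical series} \label{app}

\begin{prop} \label{prop:class}
There are no critical elements for $\fsl_N$ $(N\le14)$, $\fso_N$ $(N\le16)$, and $\fsp_N$ $(N\le14)$.
\end{prop}

Let $V=\bbk^N$ be the tautological module. Assume that $e$ is critical, with Jordan blocks of sizes
$k_1\ge k_2\ge\cdots$, and write $\tau=\tau(e)$.

A Cartan subalgebra of $\fsl_N$ is stable under the maps $x\mapsto x^j-\frac1N\tr(x^j)$. One of
$\fso_N$ or $\fsp_N$ is stable under odd powers. These are closed conditions, so they hold for
$\be\in\cR$. Hence $e^j\in\be(2j)$, for all $j\ge 1$ in the first case and for odd $j$ in the second.
By (d),
\begin{equation} \label{eq:powers}
\begin{array}{ll}
\fsl_N: & \tau\ge4r+2\ \text{ if } k_1\ge3,\qquad \tau\ge4r+6\ \text{ if } k_1\ge4;\\
\fso_N,\ \fsp_N: & \tau\ge4r+4\ \text{ if } k_1\ge4,\qquad \tau\ge4r+12\ \text{ if } k_1\ge6.
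\end{array}
\end{equation}

Put $\theta=\sum_{i<j}(k_i-1)k_j$. Summing over the boxes $(i,j)$, $1\le j\le k_i$, of the Young
diagram, we have
\begin{equation} \label{eq:boxes}
   2\theta=N^2-\sum_{(i,j)}(2i+2j-3).
\end{equation}
The numbers $2i+2j-3$ in the whole quadrant are $1,3,3,5,5,5,7,\dots$. Taking the $N$ smallest gives
\begin{equation} \label{eq:table}
\begin{array}{c|ccccccccccccc}
N & 2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\theta\le & 0&1&2&4&7&10&14&19&25&31&38&46&55
\end{array}
\end{equation}
For $N=14$, the same count in the first three or two columns gives $\theta\le52$ if $k_1\le3$, and
$\theta\le42$ if $k_1\le2$.

\subsection{$\g=\fsl_N$}
Here $\g_1$ consists of symmetric operators, and $V$ is an orthogonal sum of simple $\fsl_2$-modules
$V_i$ of dimensions $k_i$. The involution interchanges $\operatorname{Hom}(V_i,V_j)^e$ and
$\operatorname{Hom}(V_j,V_i)^e$, and it acts by $-1$ on the polynomials in $e\vert_{V_i}$. For $i<j$,
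the trace of $\ad h$ on $\operatorname{Hom}(V_i,V_j)^e$ is $(k_i-1)k_j$. Thus $\tau=\theta$.

For $N\le13$, \eqref{eq:table} gives $\tau<4(N-1)=4r$. For $N=14$, we have $4r=52$. The bounds $42$,
$52$, and $55$ contradict $\tau\ge4r$ or \eqref{eq:powers} for $k_1=2$, $k_1=3$, and $k_1\ge4$,
respectively.

\subsection{Bounds for $\fso_N$ and $\fsp_N$}
Now $\sigma$ is the conjugation by an operator $J$ equal to $\pm1$ on subspaces $V^\pm$.
\begin{itemize}
\item For $\fso_N$, these subspaces are orthogonal and $\delta=\dim V^+-\dim V^-\in\{0,1\}$. We have
$\g=\wedge^2V$ and $\sigma=J\otimes J$.
\item For $\fsp_N$, they are Lagrangian. We have $\g=S^2V$ and $\sigma=-J\otimes J$.
\end{itemize}
Decompose $V$ into $J$-stable simple $\fsl_2$-modules $V_i$ of dimensions $k_i$. Let $\esi_i=\pm1$ be
the eigenvalue of $J$ on the highest vector of $V_i$, and put $\delta_k=\sum_{k_i=k}\esi_i$. The form on
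$V$ pairs highest vectors with lowest ones. It follows that $\delta_k=0$ for even $k$ in the orthogonal
case, and for odd $k$ in the symplectic case.

For $i\le j$, the highest vectors of $V_i\otimes V_j$ have degrees $k_i+k_j-2-2t$, where
$0\le t<k_j$, and $J\otimes J$ acts on them by $\esi_i\esi_j(-1)^t$. In particular, the highest vectors
of $\wedge^2V_i$ (resp.\ $S^2V_i$) lie in $\g_1$. For $k\ge l$, put
\[
  \gamma(k,l)=\gamma(l,k)=\sum_{t=0}^{l-1}(-1)^t(k+l-2-2t)=
  \begin{cases} l & \text{if $l$ is even},\\ k-1 & \text{if $l$ is odd}.\end{cases}
\]
Then $2\tau=\theta\pm\sum_{i<j}\esi_i\esi_j\gamma(k_i,k_j)$, with the upper sign for $\fso_N$. If $o$
is the number of odd parts, then $\sum_i\gamma(k_i,k_i)=N-o$. Hence
\[
   4\tau=2\theta\pm(\Gamma-N+o),\qquad\text{where }\ \Gamma=\sum_{k,l}\gamma(k,l)\delta_k\delta_l .
\]
For $\fso_N$, only odd $k,l$ contribute, and
$\Gamma=\sum_{t=2}^{k_1}\bigl(\delta^2-(\sum_{k<t}\delta_k)^2\bigr)\le(k_1-1)\delta^2$. For $\fsp_N$,
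only even $k,l$ contribute, and $\Gamma=\sum_{t\ge1}(\sum_{k\ge t}\delta_k)^2\ge0$. Therefore
\begin{align}
  4\tau&\le2\theta-N+o+(k_1-1)\delta^2 &&\text{for }\fso_N, \label{eq:so}\\
  4\tau&\le2\theta+N-o &&\text{for }\fsp_N. \label{eq:sp}
\end{align}

\subsection{$\g=\fsp_N$} \label{subs:sp}
Here $4r=2N$. For $N\le12$, \eqref{eq:table} and \eqref{eq:sp} give $\tau<2N$.

Let $N=14$, so that $4r=28$. If $k_1\ge4$, then $\tau\le31$, contrary to \eqref{eq:powers}. If $k_1=2$,
then $\tau\le24$. For $k_1=3$, the Jordan types are $(3^4,2)$, $(3^4,1^2)$, and $(3^2,2^p,1^{8-2p})$
with $p=4,3,2,1,0$. The right-hand side of \eqref{eq:sp} equals, in this order,
\[
   114,\quad112,\quad112,\quad110,\quad104,\quad94,\quad80 .
\]
Since $\tau$ is an integer, we are left with $\tau=4r$ and the types $(3^4,2)$, $(3^4,1^2)$,
$(3^2,2^4)$.

\subsection{$\g=\fso_N$} \label{subs:so}
As $N-o\ge k_1-1$, \eqref{eq:so} gives $\tau\le\theta/2$. By \eqref{eq:table}, this is less than
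$4\lfloor N/2\rfloor=4r$ for $N\le14$.

Let $N=15$ or $16$, so that $4r=28$ or $32$. Suppose first that $k_1\ge4$. The number $o$ is at most the
length of the first column. So we can bound $2\theta+o$ by lowering the entries of that column in
\eqref{eq:boxes} by $1$. The smallest entries become
\[
   0,2,3,4,5,5,6,7,7,7,8,9,9,9,9,10 .
\]
Thus $2\theta+o\le135$ for $N=15$, and $2\theta+o\le156$ for $N=16$. For $N=16$, we get $\tau\le35$. For
$N=15$, we get $\tau\le31$ if $k_1\le5$, and $\tau\le33$ in any case. Each of these contradicts
\eqref{eq:powers}.

Suppose now that $k_1\le3$. Let $a$ and $b$ be the numbers of blocks of size $3$ with $\esi_i=1$ and
$\esi_i=-1$, and let $2p$ be the number of blocks of size $2$. Put $n=\dim V^-=N-8$. Then
$2a+b+2p\le8$ and $a+2b+2p\le n$. The positive eigenvalues of $h$ are $(2^a,1^p)$ on $V^+$ and
$(2^b,1^p)$ on $V^-$. So \eqref{eq:tau} becomes
\[
   \tau=Q(a,b)+Q(a+p,b+p)+p^2,\qquad Q(a,b)=a(7-a)+b(n-1-b)-ab .
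\]
For $N=16$, the maxima for $p=0,\dots,4$ are $32,32,30,27,24$. For $N=15$, the maxima for
$p=0,\dots,3$ are $28,28,26,24$. We are left with $\tau=4r$ and the following triples $(a,b,p)$:
\[
\begin{array}{ll}
N=16: & (2,2,0),\ (3,2,0),\ (2,3,0),\ (2,2,1);\\
N=15: & (2,2,0),\ (3,1,0),\ (3,2,0),\ (2,1,1).
\end{array}
\]

\subsection{The cases of equality}
In the cases left in \ref{subs:sp} and \ref{subs:so}, conditions \eqref{eq:equality} hold. We show
that they force $\dim\be<r$.

Write $V=\bigoplus_{k=1}^3M_k\otimes S_k$, where $S_k$ is the simple $\fsl_2$-module of dimension $k$.
Each $M_k$ carries a non-degenerate bilinear form and splits as $M_k^+\oplus M_k^-$ according to the
signs $\esi_i$. In all our cases, both $M_3^+$ and $M_3^-$ are nonzero. Let $P_k$ be the space of
self-adjoint operators $A$ on $M_k$, embedded in $\g$ by $A\mapsto A\otimes e$. Such an element lies in
$\g_1$ if $A$ is even, i.e., preserves $M_k^\pm$. It lies in $\g_0$ if $A$ is odd, i.e., interchanges
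them. We have
\[
  \g^e(1)=(M_1\otimes M_2)\oplus(M_2\otimes M_3),\qquad
  \g^e(2)=(M_1\otimes M_3)\oplus P_3\oplus P_2,
\]
and $\g^e(3)=M_2\otimes M_3$. Finally, $\g^e(4)$ is $\wedge^2M_3$ for $\fso_N$ and $S^2M_3$ for $\fsp_N$.

Up to nonzero scalars, the bracket on $\g^e(2)$ has just two components. One is the commutator of
operators in $P_3$. The other sends the pair $m\otimes v$, $m'\otimes v'$ in $M_1\otimes M_3$ to
$(m,m')\,v\wedge v'$ (resp.\ $(m,m')\,vv'$). An element $A$ of $P_2$ or $P_3$ maps
$M_2\otimes M_3\subset\g^e(1)$ to $\g^e(3)$ by acting on the corresponding factor.

Let $y=w+A_3+A_2\in\be(2)$, where $w\in M_1\otimes M_3$ and $A_k\in P_k$. By \eqref{eq:equality}, $y$
commutes with $\g_0^e(2)$. This has two consequences.

\textbullet \ The even operator $A_3$ commutes with all odd elements of $P_3$, and hence is scalar.
Indeed, for $\fso_N$ the odd elements are given by arbitrary maps $M_3^+\to M_3^-$. For $\fsp_N$, the
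spaces $M_3^\pm$ are dual to each other and of dimension at most $2$, and the odd elements are given by
skew-symmetric maps between them.

\textbullet \ We have $w=0$. Indeed, for $m'\in M_1^\pm$, choose a nonzero $v'$ in $M_3^+$ or $M_3^-$
such that $m'\otimes v'\in\g_0$. The contraction $w(m')\in M_3$ satisfies $w(m')\wedge v'=0$ (resp.\
$w(m')v'=0$). In the orthogonal case, $w(m')$ and $v'$ have opposite signs. So $w(m')=0$ in both cases.

Thus $\be(2)=\bbk e\oplus\mathfrak y$, where $\mathfrak y$ consists of even elements of $P_2$. By
Lemma~\ref{lm:pairing}, we also have $b_1\le\dim\g_1^e(1)=\frac12\dim\g^e(1)$.

\underline{$\fso_{15}$ and $\fso_{16}$.} The even part of $P_2$ has dimension $p^2$. If $p=0$, then
$\dim\be=1$. For $N=16$ and the triple $(2,2,1)$, we have $M_1=0$ and $\dim\be\le4+2<8$. For $N=15$ and
the triple $(2,1,1)$, the space $\g_1^e(1)$ has dimension $5$. It does not commute with the odd part of
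$P_3$, whereas $\be(1)$ does. Hence $\dim\be\le4+2<7$.

\underline{$\fsp_{14}$.} For $(3^4,1^2)$, we get $\dim\be=1$. For $(3^4,2)$, we get $\dim\be\le2+2$. For
$(3^2,2^4)$, the spaces $M_3^\pm$ are lines, so each of $\g_0^e(1)$ and $\g_1^e(1)$ is identified with
the $4$-dimensional space $M_2$. The operators in $\mathfrak y$ annihilate $\m(1)$, of dimension
$4-b_1$, by \eqref{eq:equality}. They annihilate $\be(1)$, of dimension $b_1$, because $\be$ is
commutative. Their common kernel therefore has codimension $c\le\min\{b_1,4-b_1\}$. Since they are
self-adjoint for a symmetric form, $\dim\mathfrak y\le c(c+1)/2$. Hence
\[
   \dim\be\le b_1+1+c(c+1)/2\le6<7 .
\]
This completes the proof of Proposition~\ref{prop:class}. \qed

\end{document}
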